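\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Integer Quantum Hall plateaus in disordered Rarita-Schwinger gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The massive Rarita-Schwinger gas in (2+1) dimensions has been predicted to have non-integer Hall plateaus that depend nonlinearly on the Landau level index. The prediction combined a perturbative current with an assumption of localization, because the constraints could not be handled in an external potential. We solve the constraints by a local substitution and obtain a self-adjoint Hamiltonian for smooth potentials of any strength and for every magnetic field below the critical one. First, the Hall current of a single fermion is exactly the drift current, so the nonlinear effect does not occur. Second, in a periodic or disordered potential the Hall conductance, measured from a reference gap, is an integer in every gap or mobility gap. The usual interband Kubo term is not quantized by itself; a contact term due to the constraints makes up the difference. Third, we prove localization away from the Landau levels for slowly varying disorder of arbitrary amplitude, even if the Landau bands overlap. The resulting plateaus cover all but an arbitrarily small part of any given range of filling factors. We also show that each Landau level gives one chiral edge branch, whose current is exactly linear in a finite voltage.
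\end{abstract}

\maketitle

\section{Introduction}

The integer quantum Hall effect \cite{iqh} is explained by three facts. The Hall conductance of filled bands is a topological number \cite{TKNN}. This number survives when the Fermi energy lies among localized states \cite{BES,ASS,AG,GKS}. It also counts the chiral edge modes \cite{halp}. The theory behind these facts assumes that the components of the wave function are independent and that a potential acts on them by multiplication.

Does the quantization survive when the wave function obeys differential constraints? The basic example is the charged Rarita-Schwinger fermion. In a magnetic field it propagates superluminally \cite{VZ,hort}, and above a critical field its norm is indefinite \cite{JS}. Luo, Tang, Wan and Yu \cite{LTWY} studied a (2+1)-dimensional gas of these fermions and predicted plateaus at
\begin{equation}
\sigma_{xy}=\Big[A(1+n)\Big(4+\frac{12A}{n}+\cdots\Big)+\frac32\Big]\frac{e^2}{h},\label{old}
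\end{equation}
where $n$ is the Landau level index and $A$ is proportional to the density. This prediction is among the motivations for seeking Rarita-Schwinger quasiparticles in materials \cite{tang}. Equation (\ref{old}) comes from a perturbative calculation for the pure gas, with localization assumed. Localization, the topological number and the edge states were listed in Ref.~\cite{LTWY} as unsolved, since each requires the constraints in a non-uniform potential. To our knowledge they have remained so.

We treat all three problems in a magnetic field $0<eB<2m^2$, which is the whole range of positive norm. The result is that Eq.~(\ref{old}) must be replaced by
\begin{equation}
\sigma_{xy}(\mu)-\sigma_{xy}(0)=k\,\frac{e^2}{h},\qquad \ve_k<\mu<\ve_{k+1},\label{new}
\end{equation}
where $\mu$ is the Fermi energy and $\ve_k$, $k\in\mathbb Z$, are the Landau levels. No expansion in $B/m^2$ is made. For slowly varying disorder, the localization needed for Eq.~(\ref{new}) is proved outside arbitrarily narrow windows around the $\ve_k$.

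The closest rigorous results concern Schr\"odinger electrons. Combes and Hislop \cite{CH} and Wang \cite{wang} proved localization at the edges of Landau bands by using the percolation picture \cite{trug}. Koma \cite{koma} proved that the plateaus have a nonzero width in the filling factor. We use Koma's triangular arrangement of impurities and the same general strategy. These theorems do not apply here, however. After the constraints are solved, a potential acts as a third-order differential operator, as high in order as the kinetic term. The Hamiltonian is not monotone in the potential, and the two coordinates do not commute. The problem is tractable because the reduced equation is local and stays elliptic for any electric field.

The paper proceeds as follows. In Sec.~\ref{II} we solve the constraints and construct the Hamiltonian. In Sec.~\ref{III} we find the Hall conductance of a single fermion, of the pure gas and of the disordered gas. Section~\ref{IV} treats the edge states, and Sec.~\ref{V} gives conclusions and open problems. Appendix~\ref{A} collects estimates on the Green's function. Appendix~\ref{B} proves the localization and the existence of the plateaus.

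\section{Rarita-Schwinger fermions in a magnetic field and an arbitrary potential}\label{II}

\subsection{Total angular momentum representation}

We use the conventions of Ref.~\cite{LTWY}: $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_2$, $\gamma^2=-i\sigma_1$, $g_{\mu\nu}={\rm diag}(1,-1,-1)$, and $e=\hbar=v_f=1$. The gauge potential is $A_\mu=(-V,0,Bx_1)$, and
\begin{equation}
0<G\equiv\frac{B}{2m^2}<1 .
\end{equation}
Apart from the uniform field used to drive the current, the potential $V(x)$ is any real function that is bounded together with all its derivatives. With $\epsilon^{012}=1$, the minimally coupled Lagrangian of Refs.~\cite{hort,LTWY} and its conserved current are
\begin{equation}
L_{RS}=i\epsilon^{\mu\nu\rho}\bar\psi_\mu\nabla_\nu\psi_\rho,\qquad
\nabla_\mu=i\partial_\mu+A_\mu-m\gamma_\mu,\qquad
j^\nu=i\epsilon^{\mu\nu\rho}\bar\psi_\mu\psi_\rho .\label{lag}
\end{equation}
The field equations are $\nabla_\mu\psi_\nu=\nabla_\nu\psi_\mu$.

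Let $\pi_j=-i\partial_j-A_j$ and $b=\pi_1+i\pi_2$, so that $[b,b^\dagger]=2B=4m^2G$. With $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$ we have
\begin{equation}
\nabla_0=i\partial_t-V-m\sigma_3,\qquad \nabla_1+i\nabla_2=-b+2m\sigma_+,\qquad \nabla_1-i\nabla_2=-b^\dagger-2m\sigma_- .
\end{equation}
Put $\psi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$. The $J_z=\pm\frac32$ and $J_z=\pm\frac12$ components are $\phi_3=(-\psi_{-\uparrow},\psi_{+\downarrow})$ and $\phi_1=(-\psi_{-\downarrow},\psi_{+\uparrow})$. In terms of $u=(\phi_3,\phi_1)$ and $\lambda=\gamma^0\psi_0/\sqrt2$, the field equations and the charge density become
\begin{equation}
\cC u=0,\qquad i\partial_tu=(V+m\beta)u+\Sigma\,\cC^\dagger\lambda,\qquad j^0=u^\dagger\Sigma u .\label{eom}
\end{equation}
In $2\times2$ blocks, $\Sigma={\rm diag}(1,-1)$, $\beta={\rm diag}(\sigma_3,-\sigma_3)$ and $\cC=(\cC_3,\cC_1)$, where
\begin{equation}
\cC_3=\begin{pmatrix}b&0\\0&b^\dagger\end{pmatrix},\qquad
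\cC_1=\begin{pmatrix}-2m&b^\dagger\\ b&2m\end{pmatrix}.
\end{equation}
A dagger always denotes the ordinary $L^2$ adjoint. The primary constraint $\cC u=0$ does not contain $V$. We solve it alone, and let it determine $\lambda$ afterwards.

\subsection{Solution of the constraints}

Since $\cC_1^2=4m^2+{\rm diag}(b^\dagger b,bb^\dagger)$ and $\cC_3\cC_3^\dagger={\rm diag}(bb^\dagger,b^\dagger b)$,
\begin{equation}
\cC\Sigma\,\cC^\dagger=-M,\qquad M=4m^2(1-G\sigma_3)>0 .\label{M}
\end{equation}
This allows a local solution in terms of an unconstrained two-component field $f$, in the spirit of the prepotentials used for free higher spin gauge fields \cite{prep}. We set
\begin{equation}
u=Zf\equiv\begin{pmatrix}f\\0\end{pmatrix}+\Sigma\,\cC^\dagger Yf=\begin{pmatrix}Nf\\-\cC_1Yf\end{pmatrix},
\qquad Y=M^{-1}\cC_3,\label{Z}
\end{equation}
where
\begin{equation}
N=1+S^\dagger S=M^{-1}(\boldsymbol\pi^2+4m^2-3B\sigma_3),\qquad S=M^{-1/2}\cC_3 .
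\end{equation}
By Eq.~(\ref{M}), $\cC Zf=\cC_3f-MYf=0$. Conversely, every tempered solution of $\cC u=0$ has this form. Indeed, $N\ge1$ is invertible, so $f=N^{-1}\phi_3$, and $\cC_1$ is invertible, so $\phi_3$ determines $\phi_1$.

For any four-component field $r$ with upper half $r_3$, Eq.~(\ref{Z}) gives
\begin{equation}
Z^\dagger\Sigma r=r_3+Y^\dagger\cC r .\label{key}
\end{equation}
In particular $Z^\dagger\Sigma Z=N$, and the total charge is $\int j^0=\int f^\dagger Nf>0$. Applying $Z^\dagger\Sigma$ to the evolution equation in (\ref{eom}) removes $\lambda$ and leaves
\begin{equation}
iN\partial_tf=\cK_Vf,\qquad \cK_V=Z^\dagger\Sigma(V+m\beta)Z .\label{red}
\end{equation}
Nothing is lost in this step. If $f$ solves Eq.~(\ref{red}), then $r=(i\partial_t-V-m\beta)Zf$ obeys $Z^\dagger\Sigma r=0$. Put $\lambda=-M^{-1}\cC r$. The field $r-\Sigma\,\cC^\dagger\lambda$ satisfies the constraint, so it equals $Zf'$ for some $f'$. It is also annihilated by $Z^\dagger\Sigma$, so $Nf'=0$. Thus Eqs.~(\ref{eom}) and (\ref{red}) are equivalent, even when $V$ depends on time.

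If $\cC u=0$, then $\cC Vu=[\cC,V]u$ and $\cC\beta u=-\{\sigma_3,\cC_1\}\phi_1=4m\phi_1$. Equation (\ref{key}) therefore gives
\begin{equation}
\cK_V=(V+m\sigma_3)N-4m^2Y^\dagger\cC_1Y+Y^\dagger[\cC,V]Z,\label{K}
\end{equation}
and the secondary constraint is $\lambda=M^{-1}([\cC,V]u+4m^2\phi_1)$.

\subsection{Self-adjoint Hamiltonian}

The operator $\cK_V$ is of third order. The first-order part of $[\cC,V]\Sigma\,\cC^\dagger=[\cC_3,V]\cC_3^\dagger-[\cC_1,V]\cC_1$ is $2\sigma_3(\partial_2V\,\pi_1-\partial_1V\,\pi_2)$. Hence
\begin{equation}
\cK_V=Y^\dagger\big[-4m^2(\sigma_1\pi_1+\sigma_2\pi_2)+2\sigma_3(\partial_2V\,\pi_1-\partial_1V\,\pi_2)\big]Y+\text{lower orders}.\label{symb}
\end{equation}
The electric field enters at the highest order, but with a matrix that anticommutes with the kinetic term. At momentum $\mathbf p$, the square of the symbol of the bracket is $16m^4\mathbf p^2+4(p_1\partial_2V-p_2\partial_1V)^2$. So $\cK_V$ is uniformly elliptic, however large the electric field is.

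Let $\cH^\alpha$ be the magnetic Sobolev space with norm $\|f\|_\alpha=\|N^{\alpha/2}f\|_{L^2}$. The physical Hilbert space is $\cH=\cH^1$, and its squared norm $\|f\|^2\equiv\|f\|_1^2$ is the charge. The Hamiltonian
\begin{equation}
H_V=N^{-1}\cK_V
\end{equation}
is symmetric on the domain $\cH^2$. The domain of its adjoint consists of the $f\in\cH^1$ with $\cK_Vf\in\cH^{-1}$, and by elliptic regularity (Appendix~\ref{A}) this is again $\cH^2$. Therefore \emph{$H_V$ is self-adjoint for every $V$}. At $V=0$, $NH_0N^{-1}$ is the Hamiltonian for $\phi_3$ found in Refs.~\cite{LTWY,tang}. It looks non-hermitian in Ref.~\cite{LTWY} only because the charge is not the $L^2$ norm of $\phi_3$.

We shall compare the potential term with an ordinary multiplication. The map $\iota f=(f,Sf)$ is an isometry from $\cH$ into $L^2(\mathbb R^2,\mathbb C^4)$, with adjoint $\iota^*=N^{-1}\iota^\dagger$. From Eq.~(\ref{K}),
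\begin{equation}
H_V=H_0+\hat V,\qquad \hat V\equiv N^{-1}Z^\dagger\Sigma VZ=\iota^*V\iota+\cR(V),\qquad
\cR(V)=N^{-1}\big([V,S^\dagger]S+Y^\dagger[\cC,V]Z\big).\label{split}
\end{equation}
The commutators contain only the gradient $\partial V$, so
\begin{equation}
\|\cR(V)f\|\le C\,\sup|\partial V|\;\|f\|_2 .\label{Rb}
\end{equation}

\subsection{Landau levels}

Let $\chi_n$ be the Landau wave functions, with $b\chi_n=2m\sqrt{Gn}\,\chi_{n-1}$ and $\chi_n=0$ for $n<0$. For $V=0$, the sectors $f=(c_\uparrow\chi_{n+1},c_\downarrow\chi_{n-2})$ with $n\ge-1$ are invariant and span $\cH$. In such a sector $N=(1+Gn)(1-G\sigma_3)^{-1}$, and
\begin{equation}
N^{-1/2}\cK_0N^{-1/2}=m\sigma_3+\frac{2mG}{1+Gn}
\begin{pmatrix}\frac{n+1}{1-G}&-\sqrt{\frac{Gn(n^2-1)}{1-G^2}}\\[4pt]-\sqrt{\frac{Gn(n^2-1)}{1-G^2}}&-\frac{n-1}{1+G}\end{pmatrix}.
\end{equation}
For $n\ge2$ this matrix has trace $4mG/(1-G^2)$ and determinant $-m^2[1+4Gn/(1-G^2)]$. Its eigenvalues are those of Ref.~\cite{LTWY},
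\begin{equation}
E(\pm,n)=m\,\frac{2G\pm\sqrt{(1+G^2)^2+4G(1-G^2)n}}{1-G^2}.
\end{equation}
For $n=-1,0,1$ only the upper component exists, and the energies are $m$, $E(+,0)$ and $E(+,1)$. The level at $m$ has $\psi_0=0$ and cannot be seen in the equation for $\psi_0$. We number the levels in increasing order:
\begin{equation}
\ve_k=E(-,2-k)\ \ (k\le0),\qquad \ve_1=m,\qquad \ve_k=E(+,k-2)\ \ (k\ge2).
\end{equation}
Then $\ve_0<-m$, and each level holds $B/2\pi$ states per unit area.

\section{Integer Quantum Hall effects of Rarita-Schwinger gas}\label{III}

\subsection{Hall current of a single fermion and of the pure gas}

For a uniform electric field, the standard boost argument \cite{girvin} can be carried out state by state. Take a Landau state in a pure magnetic field $B'$, with definite momentum along $x_2$. The two components of $\psi_0$ have Landau indices $(n,n-1)$. Those of $\psi_-$ have $(n+1,n)$, and those of $\psi_+$ have $(n-1,n-2)$. The spatial current pairs $\psi_0$ with $\psi_\pm$, so by orthogonality $J^\mu=\int j^\mu dx_1$ has $J^1=J^2=0$.

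Now boost along $x_2$ with velocity $-E/B$, choosing $B'=\sqrt{B^2-E^2}$. The Lagrangian (\ref{lag}) is Lorentz covariant, so we obtain an exact stationary solution with $V=-Ex_1$ and magnetic field $B$. The current depends only on $x_1$, which the boost leaves unchanged. Hence $J^\mu$ transforms as a vector, and
\begin{equation}
J^1=0,\qquad J^2=-\frac EB\,J^0\qquad(|E|<B).\label{drift}
\end{equation}
This holds for every level and to all orders in $E$ and $G$. With $\sigma_{xy}=-J^2/E$ per unit area, a pure gas at filling factor $\nu$ contributes $\sigma_{xy}=\nu/2\pi=\nu e^2/h$.

\subsection{Topological number in a periodic or disordered potential}\label{top}

Let $V$ be random, stationary and ergodic under a lattice of translations, with non-random bounds on $V$ and its derivatives. Periodic potentials are a special case. We write $H=H_V$, $\EE$ for the disorder average and $\cT$ for the averaged trace per unit area.

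The response is linear in the density matrix. Thus the difference between the conductances at Fermi energies $\mu_0<\mu$ is the response of the spectral projection $P$ of $H$ on $(\mu_0,\mu]$, and the infinite Dirac sea drops out. The one-body density matrix of the field $f$ is the kernel of $PN^{-1}$. As in Refs.~\cite{AG,GKS}, we express localization at $\mu_0$ and $\mu$ by its decay:
\begin{equation}
\EE\,\big|(PN^{-1})(x,x')\big|\le C_q\,(1+|x-x'|)^{-q}\qquad\text{for every }q .\label{loc}
\end{equation}
This is automatic if $\mu_0$ and $\mu$ lie in spectral gaps, and it implies the same decay for all covariant derivatives of the kernel (Appendix~\ref{A}). The traces below are then finite and cyclic.

The dipole moment $\int x_jj^0$ is represented by the operator $X_j=\hat x_j$ of Eq.~(\ref{split}). By the continuity equation, the total current is its time derivative. If the electric field is switched on as $Ee^{\eta t}$, the Hamiltonian is $H-Ee^{\eta t}X_1$. The current operator at $t=0$ is therefore
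\begin{equation}
i[H,X_j]-iE\,[X_1,X_j].\label{cur}
\end{equation}
The second term is absent for Schr\"odinger and Dirac fermions. It is present here because $\cR(x_j)\neq0$.

We define the conductance in the usual way \cite{BES,BGKS}, by expanding to first order in $E$ and then letting $\eta\to0$. With $\cL=[H,\cdot\,]$, the first-order change of the density matrix is $\delta P=E(\cL-i\eta)^{-1}[X_1,P]$. It is off-diagonal with respect to $P$ and $Q=1-P$, so
\begin{equation}
\cT\big(\delta P\,i[H,X_j]\big)=-i\,\cT\big((\cL\,\delta P)(PX_jQ+QX_jP)\big).
\end{equation}
The operator $\cL$ is self-adjoint for the inner product defined by $\cT$. It has no zero mode among off-diagonal operators, because whatever commutes with $H$ commutes with $P$. By the spectral theorem, $\cL\,\delta P\to E[X_1,P]=E(QX_1P-PX_1Q)$ as $\eta\to0$. For $j=1$ we obtain $\sigma_{xx}=0$. For $j=2$ we obtain
\begin{equation}
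\sigma_{xy}(\mu)-\sigma_{xy}(\mu_0)=i\,\cT\big(PX_2QX_1P-PX_1QX_2P\big)+i\,\cT\big(P[X_1,X_2]P\big)
=i\,\cT\,[PX_1P,PX_2P].\label{kubo}
\end{equation}

We now transfer this expression to $L^2(\mathbb R^2,\mathbb C^4)$, where $\Pi=\iota P\iota^*$ is an ordinary orthogonal projection. By Eq.~(\ref{split}),
\begin{equation}
\iota PX_jP\iota^*=\Pi x_j\Pi+a_j,\qquad a_j=\iota P\,\cR(x_j)P\iota^* .
\end{equation}
Since $N\cR(x_j)$ is a polynomial in $\pi_1$ and $\pi_2$, the operator $a_j=\Pi a_j\Pi$ is covariant under magnetic translations and has a rapidly decaying kernel. The terms containing $a_j$ in the last commutator of Eq.~(\ref{kubo}) are
\begin{equation}
\Pi[x_1,a_2]\Pi-\Pi[x_2,a_1]\Pi+[a_1,a_2].
\end{equation}
The last one has zero trace by cyclicity. For the first two, $\cT(\Pi[x_i,a_j]\Pi)=\cT([x_i,a_j])=0$, because the kernel of $[x_i,a_j]$ vanishes on the diagonal. Therefore
\begin{equation}
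\sigma_{xy}(\mu)-\sigma_{xy}(\mu_0)=\frac{{\rm Ch}(\Pi)}{2\pi},\qquad
{\rm Ch}(\Pi)=2\pi i\,\cT\big(\Pi\big[[x_1,\Pi],[x_2,\Pi]\big]\big).\label{ch}
\end{equation}

We can now use the index theorem of Refs.~\cite{BES,ASS,AG}, in the continuum form of Ref.~\cite{GKS}. Suppose that an orthogonal projection is covariant under an ergodic lattice of magnetic translations, and that its kernel is bounded and decays in the mean faster than any power. Then Ch is an integer, namely the relative index of $\Pi$ and its gauge transform by one flux quantum. The proof uses only these properties of the projection, and a finite number of components makes no difference. We conclude that \emph{whenever Eq.~(\ref{loc}) holds, $\sigma_{xy}(\mu)-\sigma_{xy}(\mu_0)$ is an integer multiple of $e^2/h$.}

For $V=0$ the integer is easily found. The guiding centers $\Xi_1=x_1+\pi_2/B$ and $\Xi_2=x_2-\pi_1/B$ commute with $\Pi$, and $[\Xi_1,\Xi_2]=-i/B$. Replacing $x_j$ by $\Xi_j$ only adds terms of the type $a_j$. Hence ${\rm Ch}(\Pi)=2\pi\cT(\Pi)/B$, which is one for each Landau level, in agreement with Eq.~(\ref{drift}).

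\subsection{Localization and the Hall plateaus}\label{plat}

Spectral gaps alone give no plateau as a function of the filling factor. For that, Eq.~(\ref{loc}) must hold inside the spectrum. We prove it for the potential
\begin{equation}
V(x)=\sum_j\omega_j\,v_j(x),\qquad v_j(x)=v(x/L-j),\label{model}
\end{equation}
where $j$ runs over the triangular lattice of unit spacing. The profile $v\ge0$ is smooth, is supported in a disc of radius less than $\sqrt3/2$ about the origin, and satisfies $\sum_jv_j=1$. Thus only neighboring $v_j$ overlap. The $\omega_j$ are independent. Their common density is even, has bounded variation, vanishes outside $[-w,w]$, and has $0$ in its support. The uniform distribution is an example. The amplitude $w$ may exceed both the level spacing and the mass.

Our main result, proved in Appendix~\ref{B}, is the following. \emph{Fix $0<G<1$, the profile $v$, the density of the $\omega_j$, an energy $\mu_*>0$ and $0<\delta<m$. There is a length $L_0$ such that, for all $L\ge L_0$ and all $|\mu|\le\mu_*$ with}
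\begin{equation}
\ve_k+\delta\le\mu\le\ve_{k+1}-\delta,\label{range}
\end{equation}
\emph{the projection between the energies $0$ and $\mu$ satisfies Eq.~(\ref{loc}), and}
\begin{equation}
\sigma_{xy}(\mu)-\sigma_{xy}(0)=k\,\frac{e^2}{h}.\label{main}
\end{equation}
\emph{The filling factor $\nu(\mu)$, counted from zero energy, is continuous on each interval (\ref{range}). As $L\to\infty$ it tends to}
\begin{equation}
\nu_\infty(\mu)=\sum_l\big[\PP(\ve_l+\mathcal V\le\mu)-\PP(\ve_l+\mathcal V\le0)\big],\label{nu}
\end{equation}
\emph{where $\mathcal V$ is the value of the potential at a uniformly chosen point.}

The distribution of $\mathcal V$ has no atoms and does not depend on $L$, so $\nu_\infty$ is continuous. By taking $\delta$ small and then $L$ large, the $k$-th plateau covers as much as we wish of the interval $\nu_\infty(\ve_k)<\nu<\nu_\infty(\ve_{k+1})$. This interval is never empty, because its length is at least $\PP(|\mathcal V|<\ve_{k+1}-\ve_k)>0$. If $w$ is smaller than $m$ and than the spacings next to $\ve_k$, then $\nu_\infty(\ve_k)=k-\frac12$ by symmetry. In that case the gas shows the ideal staircase: the integer in Eq.~(\ref{main}) is the one nearest to $\nu$, except in arbitrarily narrow windows around the half-integers.

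\subsection{Discussions}

Equation (\ref{old}) was built on the single-particle current $J^2=-(E/2m^2)(1+n)(4+12G+\cdots)$, which contradicts the exact value (\ref{drift}). That current was obtained by applying ordinary perturbation theory to $\psi_0$ alone. The matrix elements were formed with $\psi_0$, whose squared $L^2$ norm is $2G(n+1)$ to leading order, and not with the conserved inner product. Terms of first order in $E$ in the secondary constraint were also dropped.

The constraints do produce a non-quantized quantity. Consider the level $\ve_1$, for which $u$ has the single component $\phi_{3\uparrow}=\chi_0$. The operators $QX_jP$ connect it only to $\ve_2$, whose normalized state is
\begin{equation}
\phi_{3\uparrow}=\frac{\chi_1}{\sqrt{1-G}},\qquad \phi_{1\uparrow}=\frac{\sqrt G\,\chi_0}{\sqrt{1-G}},\qquad \phi_{3\downarrow}=\phi_{1\downarrow}=0 .\label{second}
\end{equation}
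The dipole matrix elements are thus $(1-G)^{-1/2}$ times those of a Schr\"odinger electron. In units of $e^2/h$, the interband term and the contact term of Eq.~(\ref{kubo}) are
\begin{equation}
\frac{1}{1-G}\qquad\text{and}\qquad-\frac{G}{1-G}.
\end{equation}
Each depends nonlinearly on $B$ and diverges at the critical field, while their sum is one. The contact term is analogous to the anomalous velocity of an electron projected onto a Bloch band \cite{XCN}.

The restriction $G<1$ cannot be removed. Without its normalizing factor, the state (\ref{second}) has charge $1-G$, whereas the level $\ve_1$ always has positive charge. For $G>1$ the norm is therefore indefinite even among levels of real energy, as in Ref.~\cite{JS}.

\section{Edge states at finite voltage}\label{IV}

Let $V=W(x_1)$ be a smooth step of any height and slope, equal to $W_-$ far to the left and to $W_+$ far to the right. The momentum $p$ along $x_2$ is conserved. After a shift of $x_1$, the Hamiltonian at fixed $p$ is $H(p)=H_0+\hat W_p$, with $W_p(x_1)=W(x_1+p/B)$. The spaces $\cH^\alpha$ become harmonic oscillator spaces, and $\cH^2$ is compactly embedded in $\cH^1$.

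By the elliptic estimate (\ref{ell}), the resolvents $(H(p)\pm i)^{-1}$ map the unit ball into a fixed compact set, so the spectrum is discrete. As $p\to\pm\infty$ they converge strongly to the resolvents of $H_0+W_\pm$, and by this compactness they converge in norm. The same holds for $tW$, jointly in $p\in[-\infty,\infty]$ and $t\in[0,1]$. The eigenvalues obey $|\partial_t\ve|\le C(1+|\ve|)$, so none escapes to infinity. We can thus label the ordered eigenvalues continuously, starting from $\ve_k$ at $t=0$. At $p=\pm\infty$ they equal $\ve_k+tW_\pm$. At $t=1$ we obtain branches with
\begin{equation}
\ve_k(p)\to\ve_k+W_\pm\qquad(p\to\pm\infty).
\end{equation}
For $W_-<W_+$ and $\mu$ different from all $\ve_k+W_\pm$, the net number of chiral modes at energy $\mu$ is therefore the number of $k$ with $\ve_k+W_-<\mu<\ve_k+W_+$. This is the difference between the integers (\ref{new}) on the two sides.

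The branches are piecewise analytic. In the field equations of (\ref{lag}), the energy appears only in $\nabla_0$, as $\ve$, and the momentum only in $\nabla_2$, as $-p$. We differentiate these equations with respect to $p$, multiply by $\bar\psi_\mu$ and integrate over $x_1$. The term with $\partial_p\psi$ vanishes by the field equations, and $J^2=J^0\,d\ve_k/dp$ remains. A filled branch therefore carries the current
\begin{equation}
I_k=\int\frac{dp}{2\pi}\frac{d\ve_k}{dp}=\frac{W_+-W_-}{2\pi}.
\end{equation}
So Halperin's counting \cite{halp} holds for the Rarita-Schwinger gas, with no correction nonlinear in the voltage or in the level index.

\section{Conclusions and perspectives}\label{V}

We have reduced the Rarita-Schwinger equations in an external potential to a local elliptic equation for two unconstrained components. With it we identified the Hall conductance as a Chern number, proved localization and the existence of plateaus for slowly varying disorder, and counted the edge modes. The constraints shift the Landau levels and make the coordinates noncommuting, but every step of the Hall staircase has height $e^2/h$.

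Several questions remain. We have computed differences of the Hall conductance only. The constant $\sigma_{xy}(0)$, which Ref.~\cite{LTWY} attributes to the anomaly, depends on a regularization of the Dirac sea and does not affect the steps. Localization was proved in the sense of Eq.~(\ref{loc}) and for a long correlation length. For short-range disorder the quantization of Sec.~\ref{top} still applies, but Eq.~(\ref{loc}) inside the spectrum is open. Localization at zero magnetic field and the effects of interactions are also open.

\appendix

\section{Estimates for the Green's function}\label{A}

The constants here depend only on $m$, $G$, the bounds on $V$ and its derivatives, and a bounded range of energies.

\emph{Regularity.} On each unit disc we use a gauge centered on that disc. The coefficients of $\cK_V$ are then uniformly bounded, and Eq.~(\ref{symb}) gives uniform ellipticity. We sum the local elliptic estimates with a partition of unity, as is standard for bounded geometry \cite{shubin}. It follows that $f\in\cH^{\alpha+2}$ and $\cK_Vf\in\cH^\alpha$ imply $f\in\cH^{\alpha+3}$, with
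\begin{equation}
\|f\|_{\alpha+3}\le C_\alpha\big(\|\cK_Vf\|_\alpha+\|f\|_{\alpha+2}\big).\label{ell}
\end{equation}
The case $\alpha=-1$ gives the self-adjointness of $H_V$. By iteration, $\|f\|_\alpha\le C_\alpha\|f\|$ on the spectral subspace of a bounded interval.

By duality, if $F$ is bounded and has bounded support, $F(H_V)N^{-1}$ is bounded from $\cH^{-\alpha}$ to $\cH^\alpha$ for every $\alpha$. By the Sobolev inequality, its kernel and all covariant derivatives of the kernel are uniformly bounded. Interpolation with these bounds has two consequences. Rapid decay of the kernel in the mean passes to its derivatives. It also follows from rapid decay in the mean of the local blocks, measured in the norm $\cH^{-1}\to\cH^1$.

\emph{Continuity.} Suppose that $V'\to V$ locally uniformly, with uniform bounds on all derivatives. Then $H_{V'}f\to H_Vf$ on the common domain $\cH^2$, so the resolvents converge strongly. Hence the spectral projections on a bounded interval converge strongly, provided that its ends are not eigenvalues of $H_V$. The kernels are equicontinuous, so they converge pointwise together with their derivatives.

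\emph{Green's function.} We define $\cG_V(z)=(\cK_V-zN)^{-1}=(H_V-z)^{-1}N^{-1}$ and always take its norm from $\cH^{-1}$ to $\cH^1$. Then $\|\cG_V(z)\|^{-1}$ is the distance from $z$ to the spectrum. For a cutoff $\theta$ with bounded derivatives, the commutator $D_\theta=[\cK_V-zN,\theta]$ is a second-order differential operator supported where $\theta$ varies. It is bounded from $\cH^1$ to $\cH^{-1}$. If $V=V'$ near the support of $\theta$, then $(\cK_{V'}-zN)\theta\cG_V=\theta+D_\theta\cG_V$, that is,
\begin{equation}
\theta\,\cG_V=\cG_{V'}\theta+\cG_{V'}D_\theta\,\cG_V .\label{gri}
\end{equation}

Finally, let $z$ be at a distance at least $d>0$ from the spectrum. Let $\varphi$ be a bounded function whose derivatives are $O(\kappa)$. Conjugation with $e^\varphi$ changes $\cK_V-zN$ by a second-order operator of norm $O(\kappa)$ from $\cH^1$ to $\cH^{-1}$. For $\kappa$ small compared with $d$, a Neumann series bounds $e^\varphi\cG_Ve^{-\varphi}$. Taking for $\varphi$ a smoothed and truncated distance function times $\kappa$, we get the Combes-Thomas bound \cite{CT}
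\begin{equation}
\|\theta_1\cG_V(z)\theta_2\|\le C\,e^{-\kappa\,{\rm dist}({\rm supp}\,\theta_1,\,{\rm supp}\,\theta_2)} .\label{ct}
\end{equation}
A contour integral then gives Eq.~(\ref{loc}) when both ends of the interval lie in gaps.

\section{Detailed proof of the localization and of the plateaus}\label{B}

Fix an energy $\mu$ as in Eq.~(\ref{range}). The choice $\mu=0$ is allowed, since $\delta<m$. Throughout, $L$ is large. In the first three subsections the constants $c,C>0$ are independent of $L$ and $\mu$. For a finite set $\Lambda$ of sites we put $V_\Lambda=\sum_{j\in\Lambda}\omega_jv_j$ and $v_\Lambda=\sum_{j\in\Lambda}v_j$. The operators $H_\Lambda$ and $\cG_\Lambda$ belong to the potential $V_\Lambda$ on the whole plane.

\subsection{Probability of resonances}

Let $I=[\mu-\delta/4,\mu+\delta/4]$. Suppose that $|\partial V'|\le C/L$ and that $f$ lies in the spectral subspace of $H_{V'}$ for $I$. Equations (\ref{split}), (\ref{Rb}) and (\ref{ell}) give
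\begin{equation}
\delta\|f\|\le\|(H_0-\mu)f\|\le\Big(\frac\delta4+\frac CL\Big)\|f\|+\|V'\iota f\|_{L^2}.\label{basic}
\end{equation}
In particular, $H_{V'}$ has no spectrum in $I$ if $|V'|\le2\delta/3$.

For $V'=V_\Lambda$ we have $|V_\Lambda|\le wv_\Lambda$, so Eq.~(\ref{basic}) gives $\|v_\Lambda\iota f\|_{L^2}\ge(\delta/2w)\|f\|$. We sum the square of this inequality over an orthonormal basis and use the boundedness of the kernel of the spectral projection. It follows that the spectrum of $H_\Lambda$ in $I$ consists of at most $CL^2|\Lambda|$ eigenvalues.

Now shift all variables together, $\omega_j\to\omega_j+\tau$ for $j\in\Lambda$, staying within $[-w,w]$. An eigenvalue in $I$ with normalized eigenfunction $f$ moves with the velocity
\begin{equation}
(f,\hat v_\Lambda f)=\int v_\Lambda|\iota f|^2+O(1/L)\in\Big[\frac{\delta^2}{8w^2},\,2\Big],
\end{equation}
where we used $v_\Lambda^2\le v_\Lambda\le1$. This replaces the missing monotonicity in the potential.

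Let $s\le\delta/16$ and let $\tau$ range over an interval of length $\delta/16$. An eigenvalue that comes within $s$ of $\mu$ stays in $I$ over the whole interval, so there are at most $CL^2|\Lambda|$ of them. Each is within $s$ of $\mu$ for a set of $\tau$ of length at most $Cs$. On each line of shifts, the resonant set thus has length at most $CL^2|\Lambda|s$. The maximum of the joint density on a line is bounded by its variation along that line, and the integral of this variation over all lines is at most $C|\Lambda|$. We obtain an estimate of Wegner type \cite{wegner},
\begin{equation}
\PP\big({\rm dist}(\mu,{\rm spec}\,H_\Lambda)\le s\big)\le CL^2|\Lambda|^2s .\label{weg}
\end{equation}
For $s>\delta/16$ it holds trivially.

\subsection{The initial length scale}

Let $z=\mu+iy$ with $0<|y|\le1$, and put $g_\Lambda(j,j')=\|v_j\cG_\Lambda(z)v_{j'}\|$. Denote by $\Lambda(j,\ell)$ the set of sites within distance $3\ell$ of $j$. The \emph{shell} of $j$ consists of the sites $a$ with $\big||a-j|-\ell\big|\le2$. We call $j$ \emph{good at scale $\ell$} if
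\begin{equation}
g_{\Lambda(j,\ell)}(j,a)\le e^{-\sqrt\ell}\qquad\text{for all $a$ in the shell and all such $z$}.
\end{equation}
Let $\mathfrak p(\ell)$ be the probability that a site is bad, that is, not good.

We start at $\ell_0=L$, with $L$ expressed in a fixed unit of length, and put $\Lambda=\Lambda(j,L)$. Call a site high if its variable exceeds $\delta/4$, and low if it is below $-\delta/4$. Each event has probability less than $\frac12$. For site percolation on the triangular lattice below $\frac12$, the probability that a cluster reaches a given distance decays exponentially \cite{kesten}. So, except with probability $Ce^{-cL}$, no high cluster and no low cluster joins a site within distance $3$ of $j$ to a site at distance $L/2$. By Eq.~(\ref{weg}), $\|\cG_\Lambda(z)\|\le e^{\sqrt L}$ for all $y$, except with probability $CL^6e^{-\sqrt L}$. We show that these two properties make $j$ good.

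Each connected component of $\{|V_\Lambda|>\delta/4\}$ lies in the supports of a single high or low cluster. Call a component \emph{near} if it meets the disc of radius $2L$ about the point $Lj$, and call its subset $\{|V_\Lambda|\ge\delta/2\}$ its \emph{core}. Let $U$ be the union of ${\rm supp}\,v_j$ and the near cores. For $a$ in the shell, let $U'$ be the union of ${\rm supp}\,v_a$ and all other cores. A segment joining the cores of two different components passes through a point where $|V_\Lambda|\le\delta/4$. Since $|\partial V_\Lambda|\le C/L$, such cores are at least $cL$ apart. The near cores are far from ${\rm supp}\,v_a$ by the percolation property. Hence ${\rm dist}(U,U')\ge cL$.

In the corridor $0<{\rm dist}(x,U)<cL$, the potential coincides with $V'=\Phi(V_\Lambda)$. Here $\Phi$ is a fixed smooth function with $\Phi(t)=t$ for $|t|\le\delta/2$ and $|\Phi|\le2\delta/3$. By Eq.~(\ref{basic}), the bound (\ref{ct}) applies to $\cG_{V'}(z)$.

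Choose a cutoff $\theta$ that equals one on $U$ and falls to zero in the middle fifth of the corridor. Choose a cutoff $\vartheta$ that is supported in the corridor and equals one on its middle three fifths. Two applications of Eq.~(\ref{gri}) give
\begin{equation}
v_j\cG_\Lambda v_a=v_j\cG_\Lambda D_\theta\,\vartheta\,\cG_\Lambda v_a
=v_j\cG_\Lambda\,\big(D_\theta\,\cG_{V'}D_\vartheta\big)\,\cG_\Lambda v_a .
\end{equation}
The supports of $D_\theta$ and $D_\vartheta$ are at least $cL/5$ apart. Therefore $g_\Lambda(j,a)\le Ce^{2\sqrt L-\kappa cL/5}\le e^{-\sqrt L}$, and
\begin{equation}
\mathfrak p(\ell_0)\le CL^6e^{-\sqrt L}.\label{init}
\end{equation}

\subsection{Larger length scales}

We use a fixed-energy form of the multiscale analysis \cite{FS,spencer,vDK}. In Eq.~(\ref{gri}), let $\theta$ be the sum of the $v_a$ with $|a-j|\le\ell$, and insert the partition of unity on both sides of $D_\theta$. Only $O(\ell)$ terms survive, all with sites in the shell. If $j$ is good at scale $\ell$ and $\Lambda\supset\Lambda(j,\ell)$, we get
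\begin{equation}
g_\Lambda(j,j')\le C\|\cG_{\Lambda(j,\ell)}\|\,\mathbf 1_{|j-j'|\le\ell+1}+C\ell e^{-\sqrt\ell}\max_{|a-j|\le\ell+2}g_\Lambda(a,j').\label{step}
\end{equation}
Here $\Lambda$ may be the whole lattice.

Let $\ell'=\ell^{3/2}$ and $\Lambda=\Lambda(j,\ell')$. Suppose that $\|\cG_\Lambda(z)\|\le e^{\sqrt{\ell'}}$ for all $y$, and that any two sites of $\Lambda$ that are bad at scale $\ell$ lie within $6\ell$ of each other. For $a$ in the shell at scale $\ell'$, one of $j$ and $a$ is then at least $\ell'/3$ away from every bad site. Since $g_\Lambda$ is symmetric up to $z\to\bar z$, we may start from that site and iterate Eq.~(\ref{step}) $\lfloor\sqrt\ell/8\rfloor$ times.

The total displacement is at most $\ell'/4$. So all sites visited are good, their sets $\Lambda(\cdot,\ell)$ lie in $\Lambda$, and the first term of Eq.~(\ref{step}) never appears. Each step gains a factor $e^{-\sqrt\ell/2}$, and
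\begin{equation}
g_\Lambda(j,a)\le C\exp\Big(-\tfrac12\sqrt\ell\,\lfloor\sqrt\ell/8\rfloor+\ell^{3/4}\Big)\le e^{-\sqrt{\ell'}} .
\end{equation}
Thus $j$ is good at scale $\ell'$. Sites more than $6\ell$ apart are good or bad independently. With Eq.~(\ref{weg}), this gives
\begin{equation}
\mathfrak p(\ell')\le C\ell'^4\,\mathfrak p(\ell)^2+CL^2\ell'^4e^{-\sqrt{\ell'}} .
\end{equation}
Put $\ell_{n+1}=\ell_n^{3/2}$ and $\mathfrak q_n=2C\ell_n^{12}\mathfrak p(\ell_n)$. Since $2^n\le(\ln\ell_n)^2$, for large $L$ the recursion implies $\mathfrak q_{n+1}\le\frac12\mathfrak q_n^2+\frac12\,2^{-2^{n+1}}$. By Eq.~(\ref{init}), $\mathfrak q_0\le\frac12$, and so $\mathfrak q_n\le2^{-2^n}$ for all $n$. As $\ln\ell_n$ grows only like $(3/2)^n$, the quantity
\begin{equation}
\zeta(\ell)=\mathfrak p(\ell)+\ell e^{-\sqrt\ell}
\end{equation}
decays faster than any power of $\ell$ along the sequence $\ell_n$.

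\subsection{Decay of the density matrix}

From now on $L$ is fixed, constants may depend on it, and $g$ refers to the full potential. Let $\ell$ be one of the $\ell_n$. We use Eq.~(\ref{step}) when $j$ is good, and the bound $g\le C/|y|$ for the remaining factors and when $j$ is bad. We also use $\EE\,s\|\cG_{\Lambda(j,\ell)}(\mu+is)\|\le C\ell^4\sqrt s$, which follows from Eq.~(\ref{weg}) with $\sqrt s$ in place of $s$. The results are
\begin{align}
\EE\,g(j,j')&\le C\zeta(\ell)/|y| &&\text{for }|j-j'|>\ell+1,\label{off}\\
\EE\,s\,g(j,j)&\le C\big(\ell^4\sqrt s+\zeta(\ell)\big) &&\text{at }y=s.\label{diag}
\end{align}
The same bounds hold with $0$ in place of $\mu$.

Let $P$ be the projection between these two energies. Integrate $\cG(z)$ over the rectangle with vertical sides through $0$ and $\mu$ and horizontal sides at $y=\pm1$, omitting the two pieces with $|y|<s$. This gives
\begin{equation}
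PN^{-1}=-\frac1{2\pi i}\int_{|y|\ge s}\cG(z)\,dz+d(H)N^{-1},\qquad
|d(t)|^2\le\frac{Cs^2}{t^2+s^2}+\frac{Cs^2}{(t-\mu)^2+s^2}.
\end{equation}
The bound on $d$ holds because the omitted piece at $\mu$ equals $\pm\pi^{-1}\arctan[s/(t-\mu)]$, and similarly at $0$. The right-hand side of the bound is a sum of terms $Cs\,{\rm Im}(t-z)^{-1}$ with $z=is$ and $z=\mu+is$. Hence $\|v_jd(H)\|^2$ is at most the sum of $Cs\,g(j,j)$ at these two points.

We choose $s=\zeta(\ell)$. We use Eq.~(\ref{off}) on the vertical sides, Eq.~(\ref{ct}) on the horizontal sides, and Eq.~(\ref{diag}) for $d(H)$. Then
\begin{equation}
\EE\,\|v_jPN^{-1}v_{j'}\|\le C\ell^2\zeta(\ell)^{1/4}\qquad\text{for }|j-j'|>\ell+1 .
\end{equation}
For distant sites we take the largest admissible $\ell_n$, which is at least $c|j-j'|^{2/3}$. The blocks therefore decay faster than any power, and Eq.~(\ref{loc}) follows by Appendix~\ref{A}.

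The eigenprojection of $H$ at $\mu$ is bounded above by $s\,{\rm Im}(H-\mu-is)^{-1}$. Letting $s\to0$ and then $\ell\to\infty$ in Eq.~(\ref{diag}), we see that $\mu$ is almost surely not an eigenvalue. So $\nu(\mu)$ is continuous on the intervals (\ref{range}).

\subsection{Heights and widths of the plateaus}

Replace $V$ by $tV$ with $0\le t\le1$. For $t\ge\delta/2w$, all the estimates above hold with constants independent of $t$. Indeed, the density of $t\omega_j$ has uniformly bounded variation, and high and low sites only become rarer. For $t\le\delta/2w$, the energies $0$ and $\mu$ lie in gaps by Eq.~(\ref{basic}), and Eq.~(\ref{ct}) applies. Thus Eq.~(\ref{loc}) holds uniformly in $t$, and for each $t$ the energies $0$ and $\mu$ are almost surely not eigenvalues.

The Chern number (\ref{ch}) is an averaged integral of a product of three kernels of $\Pi$ with a quadratic weight. By the continuity statement of Appendix~\ref{A} and dominated convergence, it is continuous in $t$. Being an integer, it equals its value at $t=0$, which is the number of Landau levels between $0$ and $\mu$. Counting them negatively for $\mu<0$, we obtain Eq.~(\ref{main}).

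Finally, $|\nu(\mu)|$ is $2\pi/B$ times the average of ${\rm tr}\,\Pi(x,x)$. Fix the variables $\omega_j$ and a point $\xi$ of the unit cell. As $L\to\infty$, the potential $V(L\xi+x)$ converges locally uniformly in $x$ to the constant $\mathcal V=\sum_j\omega_jv(\xi-j)$. Almost surely no $\ve_l+\mathcal V$ equals $0$ or $\mu$. By Appendix~\ref{A}, ${\rm tr}\,\Pi(L\xi,L\xi)$ then converges to $B/2\pi$ times the number of $\ve_l+\mathcal V$ between $0$ and $\mu$. The kernel is uniformly bounded, so we may average over $\xi$ and the $\omega_j$. This gives Eq.~(\ref{nu}) and completes the proof.

\end{document}
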